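\documentclass[5p,sort&compress]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The inverse problem of critical Higgs inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near the critical point, the predictions of Higgs inflation depend on the running of the Higgs self-coupling. Numerical scans of the metric theory gave a tensor-to-scalar ratio $r>2\times10^{-5}$. We solve the inverse problem for this model analytically, at leading order in slow roll. For $0.971\le n_s<1$ and $N\le55$ e-folds, every $r\in(0,1]$ is produced by exactly one choice of the parameters. For $r\le10^{-4}$ the same holds for $0.96\le n_s<1$ and $N\le68$. Thus $r$ has no positive lower limit, and the metric and Palatini predictions overlap. We give examples down to $r=10^{-6}$ which the field reaches from the plateau without overshooting. We also derive a closed formula for the running of the spectral index, which shows that it measures the distance from the critical point.
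\end{abstract}

\maketitle

\section{Introduction}

The Higgs field $h$ of the Standard Model (SM) can drive inflation if it couples to the scalar curvature \cite{BS07},
\be
S_G=-\frac12\int d^4x\sqrt{-g}\,\left(1+\xi h^2\right)R ,
\ee
where the reduced Planck mass is set to one. At tree level the amplitude $A_s$ of the scalar perturbations fixes $\xi$. The other observables then depend only on the number of e-folds: $n_s\simeq1-2/N$ and $r\simeq12/N^2$. The combination of Planck, ACT, lensing and BAO data prefers a larger index, $n_s=0.9743\pm0.0034$, and gives $\alpha_s=0.0062\pm0.0052$ for its running \cite{ACT}. For tensor modes there is an upper limit, $r<0.036$ \cite{BK}.

Radiative corrections change this picture when the self-coupling $\lambda$ and its beta function are both small at the inflationary scale. Bezrukov and Shaposhnikov \cite{BS14} and Hamada, Kawai, Oda and Park \cite{HKOP} found that $r$ can then be as large as $0.1$, with $\xi\sim10$. In \cite{BS14} it was argued by counting parameters that any $n_s$ and $r$ become possible. This was supported by a computation for $5\le\xi\le30$, which gave a positive running.

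Later work explored the parameter space by numerical scans and local expansions \cite{EEN,FP,BPR,RW,hilltop,ENRT,GGKS}. For the running coupling of \cite{BS14}, R\"as\"anen and Wahlman \cite{RW} obtained
\be
2\times10^{-5}<r<0.2
\label{oldrange}
\ee
in the metric theory, with the lower end reached at a hilltop. They concluded that a failure to detect tensor modes would rule out the metric version of Higgs inflation. In the Palatini theory the critical point gives $r<2\times10^{-5}$, and the two formulations were therefore found not to overlap \cite{ENRT}. The most recent scan \cite{GGKS} keeps the minimum of $\lambda$ at the position given by the SM running. To our knowledge, neither existence nor uniqueness of a model with given $(n_s,r,N)$ has been established.

The purpose of this letter is to settle both questions. At fixed $n_s$ and $r$ the models form an explicit one-parameter family. We prove that $N$ is monotonic along its main branch and find the range of $N$. It follows that the lower limit in (\ref{oldrange}) does not hold, and that $\alpha_s$ is a definite function of $n_s$, $r$ and $N$. As in \cite{BS14,BPR,RW}, we use prescription I, treat the high-energy couplings as free, and compute the indexes at leading order in slow roll.

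\section{The potential}

We take the Einstein frame potential of \cite{BS14},
\begin{align}
U&=\frac{x^2}{4\xi^2}\left(\lambda_0+\frac b4\ln^2\frac{x}{\kappa^2}\right),
\label{U}\\
x&=1-\e^{-\sqrt{2/3}\,\chi}.\notag
\end{align}
Here $\chi$ is the canonical field and $b\simeq2.3\times10^{-5}$. The minimal value of the self-coupling is $\lambda_0\ge0$, and $\kappa$ fixes the position of this minimum. It is convenient to use
\be
z=\ln\frac{\kappa^2}{x},\qquad \Delta=\frac{1-x}{x},\qquad a^2=\frac{4\lambda_0}{b}.
\ee
Both $z$ and $\Delta$ grow during inflation. A prime denotes $d/dz$, so that $\Delta'=1+\Delta$. The logarithmic slope $G=d\ln U/d\ln x$ is
\be
G=2-\frac{2z}{z^2+a^2}=2\,\frac{(z-\frac12)^2+a^2-\frac14}{z^2+a^2},
\label{G}
\ee
and
\be
G'=\frac{2(z^2-a^2)}{(z^2+a^2)^2}=(2-G)^2-\frac{2}{z^2+a^2}.
\label{Gp}
\ee
The critical point $\lambda_0=b/16$ corresponds to $a^2=1/4$. The potential then has a stationary inflection point at $z=1/2$.

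The first slow-roll parameter is $\epsilon=Q^2/3$, with $Q=G\Delta$. Inflation lasts from the pivot value $z_*$ to the first point $z_e$ where $Q=\sqrt3$. With $\Psi=(1+\Delta)G$,
\be
N=\frac32\int_{z_*}^{z_e}\frac{dz}{G\Delta^2}
=\frac32\int_{\Delta_*}^{\Delta_e}\frac{d\Delta}{\Delta^2\Psi}.
\label{N}
\ee
At the pivot we write
\be
\delta=\Delta_*,\qquad g=G_*,\qquad q=g\delta=\frac{\sqrt{3r}}{4}.
\ee
We always assume $0<r\le1$, so that $q<1/2$.

By a \emph{model} we mean a choice of $\lambda_0$, $\kappa$, $\xi$ and $z_*$ with $G>0$ for all $z\ge z_*$. In other words, no barrier separates the pivot from the electroweak vacuum. This covers plateau, inflection point and hilltop inflation. The models with $z_*\ge0$, or equivalently $\delta\ge q/2$, form the \emph{main branch}. On it the beta function of $\lambda$ is non-positive at the pivot.

On the main branch, inflation does not restart once it has ended. To see this, suppose that $G+G'\le0$ at some $z\ge z_*$. Then $z<a$, so $G$ decreases on $[z_*,z]$ and $G\le g$. Put $s=1-G/2\in[0,1)$. By (\ref{Gp}) our supposition gives
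\be
z\le\frac{s}{1-s+2s^2}<0.55,\qquad
zG\le\frac{2s(1-s)}{1-s+2s^2}\le\frac47 .
\ee
With $l=z-z_*\le z$ we get
\be
Q=G(\e^l-1)+G\delta\e^l<0.77+1.74\,q<\sqrt3 .
\ee
Therefore $G+G'>0$ wherever $Q\ge\sqrt3$. At such points $Q'=\Delta(G+G')+G$ and $d\Psi/d\Delta=G+G'$ are both positive. Since $Q\to\infty$ at large $z$, it crosses $\sqrt3$ exactly once, with a nonzero slope. In particular, $N$ is continuous in the parameters.

Let $\bar N$ be the integral (\ref{N}) extended to infinity. Because $\Psi$ grows beyond $z_e$, the added part is at most $3/(2\Delta_e\Psi_e)$. Hence
\be
\bar N-\frac{\sqrt3}{2(1+\delta)}\le N\le\bar N .
\label{tail}
\ee

\section{The spectral index and its running}

Let a dot denote $-\sqrt{3/2}\,d/d\chi=\Delta\,d/dz$, and define
\be
W=\frac{2\Delta^2}{z^2+a^2},\qquad E=W+3Q\Delta-4\Delta^2 .
\ee
Equations (\ref{G}) and (\ref{Gp}) give a closed polynomial system,
\begin{align}
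\dot\Delta&=\Delta(1+\Delta),\qquad \dot W=(2+Q)W,\notag\\
\dot Q&=Q+Q^2-E,\label{flow}\\
\dot E&=(2+Q)E-3E\Delta+7Q\Delta^2-8\Delta^3.\notag
\end{align}
The scalar spectrum is proportional to $U/Q^2$, and $\dot U=-QU$. A derivative with respect to $\ln k$ is $2Q/3$ times the dot derivative. From now on $W$ and $E$ stand for their values at the pivot. With $\nu=1-n_s$, the first derivative of the spectrum gives
\be
E=q+\tfrac32q^2-\tfrac34\nu .
\label{E}
\ee
So $E$ is an observable. The tree-level potential has $W=0$ and $\delta=q/2$, and lies on the curve $E=q^2/2$.

At fixed $A_s$, $n_s$ and $r$, the only free parameter is $\delta$. Inverting the definitions, and using $U_*=\frac32\pi^2A_sr$, we obtain
\begin{align}
W&=E-3q\delta+4\delta^2,\qquad z_*=\frac{\delta(2\delta-q)}{W},\label{inv1}\\
a^2&=\frac{\delta^2}{W^2}\left[2E-q^2+2\delta(2\delta-q)\right],\label{inv2}\\
\kappa^2&=\frac{\e^{z_*}}{1+\delta},\qquad
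\xi^2=\frac{b\,\delta^2}{12\pi^2A_s\,r\,(1+\delta)^2W}.\label{inv3}
\end{align}
We measure the distance from the critical point by
\be
\Gamma^2\equiv W^2\left(\frac{16\lambda_0}{b}-1\right),
\label{Gamma}
\ee
which is negative if the potential has a hilltop. By (\ref{inv1}) and (\ref{inv2}),
\begin{align}
\Gamma^2&=4q\delta W-(E-q\delta)^2\notag\\
&=16q\delta^3-13q^2\delta^2+6Eq\delta-E^2 .
\label{cubic}
\end{align}

Differentiating (\ref{E}) with the help of (\ref{flow}), we find
\begin{align}
\alpha_s=\tfrac89q\big[&(3+4q)E-q(1+q)(1+3q)\notag\\
&-3E\delta+7q\delta^2-8\delta^3\big].
\end{align}
Comparison with (\ref{cubic}) brings this to the form
\be
\alpha_s=\alpha_0(n_s,r)-\tfrac49\,\Gamma^2+\tfrac49\,q^2\delta^2,
\label{alpha}
\ee
where
\be
\alpha_0=\frac r4+\frac{\sqrt3\,r^{3/2}}{8}+\frac{15r^2}{256}
-\nu\left(\sqrt{\frac r3}+\frac{5r}{16}\right)-\frac{\nu^2}{4}.
\ee
This identity holds for every model. Its last term is below $4\times10^{-5}$ in all the examples of Table~\ref{tab}. The difference $\alpha_0-\alpha_s$ thus measures $\Gamma^2$.

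On the main branch
\be
\partial_\delta\left(\Gamma^2-q^2\delta^2\right)=6qW+2q\delta(12\delta-5q)>0 .
\label{Gmon}
\ee
Hence $\Gamma^2$ increases with $\delta$, and $\alpha_s$ decreases.

\section{The number of e-folds}

It remains to fix $\delta$ from $N$. Throughout this section $q$ and $E$ are held constant.

\subsection{The allowed interval}

A value $\delta\ge q/2$ defines a model if $W>0$, $a^2\ge0$, and there is no barrier. By (\ref{G}), the last condition means that $\Gamma^2>0$ or $z_*\ge1/2$. The inequality $z_*\ge1/2$ is the same as $q\delta\ge E$. All these conditions hold at large $\delta$. By (\ref{inv1}), (\ref{inv2}) and (\ref{Gmon}), they are preserved when $\delta$ grows. The main branch is therefore a half-line, with some left end $\delta_0$.

At $\delta=q/2$ we have $W=E-q^2/2$ and $\Gamma^2=W(2q^2-W)$. This leaves three cases.
\begin{itemize}
\item[(a)] For $E<q^2/2$, the end point is the hilltop model with $\lambda_0=0$. It is given by $2\delta_0(2\delta_0-q)=q^2-2E$.
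\item[(b)] For $q^2/2\le E<5q^2/2$, the end point is $\delta_0=q/2$. It is a model with $z_*=0$, except for $E=q^2/2$, where it is the tree-level limit $a\to\infty$.
\item[(c)] For $E\ge5q^2/2$, the end point is the zero of $\Gamma^2$, which is itself excluded. It has $z_*<1/2$, because $\Gamma^2>0$ at $\delta=E/q$.
\end{itemize}
Let $N_{\max}(n_s,r)$ be the limit of $N$ as $\delta\to\delta_0$. In cases (a) and (b) it is the finite integral (\ref{N}) for the potential just specified. In case (c), $G$ develops a double zero inside the range of integration, and (\ref{tail}) gives $N_{\max}=\infty$.

\subsection{Uniqueness}

We compare different models at the same canonical distance from the pivot. Put $1+t=\e^{\sqrt{2/3}(\chi_*-\chi)}$. Then $\e^{-l}=1-\delta t$, and
\be
\frac{U}{U_*}=\e^{-2l}\Lambda,\qquad
\Lambda=1+(2-g)l+\frac w2l^2=\frac w2S,
\label{Lambda}
\ee
where $w=W/\delta^2$ and $S=z^2+a^2$. Also
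\be
G\Lambda=g+(4-2g-w)l+wl^2 .
\label{P}
\ee
At fixed $t$ we have $\delta\partial_\delta l=\e^l-1$, $\delta\partial_\delta g=-g$ and $\delta\partial_\delta w=8-3g-2w$. The function $\Phi=-\delta\partial_\delta\ln(U/U_*)$ is therefore
\be
\Phi=(\e^l-1)G-\frac{gl+(4-\frac32g-w)l^2}{\Lambda}.
\ee
Write $\e^l-1=l+l^2/2+T$. By (\ref{P}), the terms of first and second order in $l$ cancel in $\Phi\Lambda$. Using $2-g=wz_*$, we are left with
\be
\Phi=TG+\frac{l^3(1+2z_*+l)}{S}.
\ee
Its derivative is given by
\begin{align}
S\Phi'={}&SG\,T'+SG'\,T+l^3\notag\\
&+l^2(1+2z_*+l)\left(3-\frac{2zl}{S}\right).
\end{align}
For $l>0$ the second line is positive, since $l\le z$. In the first line $SG'\ge-2$. For $l\le2$ we have $2T\le l^3$. For $l>2$ we have $SG=2(z^2-z+a^2)>4$ and $T'>T$. In both cases the first line is non-negative, so $\Phi'>0$.

Since $Q=-(1+t)\,\partial_t\ln U$, it follows that
\be
\delta\partial_\delta Q=(1+t)\,\Phi'\,\partial_tl>0\qquad(t>0).
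\ee
Thus a larger $\delta$ makes the potential steeper everywhere after the pivot. In
\be
N=\frac32\int_0^{t_e}\frac{dt}{(1+t)Q}
\ee
both the integrand and the upper limit decrease, and $N$ is strictly decreasing in $\delta$.

To find its behaviour at large $\delta$, put $\vartheta=q\delta$. Equation (\ref{P}) reads $\delta^2G\Lambda=\vartheta-(E-\vartheta)l+Wl^2$. The substitution $l=2\vartheta/(c+E-\vartheta)$ turns this into $l^2(c^2+\Gamma^2)/(4\vartheta)$, so that
\be
\bar N=3\int_{\vartheta-E}^\infty\frac{dc}{c^2+\Gamma^2}\,\frac{\delta^2\Lambda}{\Delta^2}.
\label{Nc}
\ee
Here $1\le\Lambda\le\e^{2l}$, because $g\le2$ and $U\le U_*$. Since $\Delta\ge\delta\e^l$, we get $N<3\pi/\Gamma$ for $\Gamma^2>0$. Hence $N\to0$ as $\delta\to\infty$. We have proved the following.

\medskip\noindent
\textbf{Statement 1.} \emph{For given $A_s$, $n_s$ and $r$, the main branch contains exactly one model with $N$ e-folds if $0<N<N_{\max}$, and none if $N>N_{\max}$.}
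\medskip

The remaining models occupy a thin strip. If $z_*\le0$, the absence of a barrier requires $a^2>1/4$. Then $W<8\delta^2$ and $\delta\le q/2$, which give $E<5q^2/2$. If $z_*<0$, equation (\ref{inv2}) also gives $E>q^2/2$. So Statement 1 describes all models outside a strip of width $r/2$ in $n_s$ next to the tree-level curve. In particular, no model exists with $E\le q^2/2$ and $N>N_{\max}$. Counting parameters does not reveal this restriction.

\subsection{Existence}

We now show that $N_{\max}$ is large for the observed tilt, and that the models off the main branch inflate for too long.

Suppose that $G+G'\le K$ for $z\ge z_*$, with $K>0$, and write $\Delta=\delta(1+u)$. Then $\delta\Psi\le B_0+B_1u$, where $B_0=q(1+\delta)$ and $B_1=K\delta^2$. Insert this in (\ref{N}) and extend the integral to infinity. The added part is again at most $3/(2\Delta_e\Psi_e)<\sqrt3/2$, so
\be
N\ge\frac32\int_0^\infty\frac{du}{(1+u)^2(B_0+B_1u)}-\frac{\sqrt3}{2}.
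\label{low1}
\ee
The integrals of $(1+u)^{-5/2}$ and of $(B_0+B_1u)(1+u)^{-3}$ are $2/3$ and $(B_0+B_1)/2$. The Cauchy--Schwarz inequality then gives
\be
N\ge\frac{4}{3(B_0+B_1)}-\frac{\sqrt3}{2}.
\label{low2}
\ee
We apply this to two classes of models, assuming $0<\nu\le0.04$.

For $\lambda_0=0$ we have $z>1$ and $G+G'=2-2/z+2/z^2<2$, so $K=2$. Equations (\ref{E}) and (\ref{inv2}) give $\frac34\nu=q+q^2+\delta(2\delta-q)$. Hence $B_0+B_1=\frac34\nu+q(2\delta-q)$ and $(2\delta-q)^2\le\frac32\nu-2q$. Maximising over $q$, we find
\be
B_0+B_1\le\tfrac34\nu+(\nu/2)^{3/2}.
\label{BB}
\ee

For $z_*\le0$ we have $G\le2+1/a<4$ and $G'\le1/(4a^2)<1$, so $K=5$. From $E<5q^2/2$ we get $q(1-q)<\frac34\nu$, and thus $q<0.775\,\nu$. Since $\delta\le q/2$,
\be
B_0+B_1\le q+\tfrac74q^2<\tfrac34\nu+1.66\,\nu^2 .
\ee
This again implies (\ref{BB}). The same estimate holds in the tree-level limit.

These two classes contain the end points (a) and (b), and all models off the main branch. For all of them $N\ge N_1$, where
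\be
N_1=\frac{16}{9\nu+3\sqrt2\,\nu^{3/2}}-\frac{\sqrt3}{2}.
\label{N1}
\ee
For $r\le10^{-4}$ we can do better. Then $q<0.00434$, and the relations above give $\delta<0.124$, $B_0<0.005$ and $B_1\le0.03$ in both classes. Equation (\ref{low1}) yields $N\ge72\ln6-60-\sqrt3/2>68$. Together with Statement 1, this proves our main result.

\medskip\noindent
\textbf{Statement 2.} \emph{Let $0.96\le n_s<1$ and $0<r\le1$. Suppose that $0<N<N_1$, or that $r\le10^{-4}$ and $0<N\le68$. Then exactly one model has the given $A_s$, $n_s$, $r$ and $N$, and its beta function is negative at the pivot.}
\medskip

The bound $N_1$ exceeds $55$ for $n_s\ge0.971$, and $62$ for $n_s\ge0.974$.

\subsection{Explicit bounds}

The solution can be bracketed by elementary functions. In (\ref{Nc}) we use
\begin{align}
\Delta\e^{-l}&=\delta+1-\e^{-l}\ge\delta+\frac{l}{1+l},\notag\\
\Delta&\le\delta+\frac{(1+\delta)\,l}{1-l/2}\qquad(l<2).
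\end{align}
Together with $1\le\Lambda\le\e^{2l}$, these give
\be
\frac{c+E-2\vartheta}{c+E+2q}\le\frac{\delta\sqrt\Lambda}{\Delta}
\le\frac{c+E+\vartheta}{c+E+2q+\vartheta}.
\ee
For $\Gamma^2>0$ define
\be
I(A,Z)=3\int_{-A}^\infty\frac{dc}{c^2+\Gamma^2}\left(\frac{c+A}{c+Z}\right)^2 .
\ee
Using (\ref{tail}), we obtain on the main branch
\begin{align}
N&\ge I(E-2\vartheta,\,E+2q)-\frac{\sqrt3}{2(1+\delta)},\label{encl}\\
N&\le I(E+\vartheta,\,E+2q+\vartheta).\label{encu}
\end{align}
With $d=Z-A$, $D=Z^2+\Gamma^2$ and $M=AZ+\Gamma^2$, partial fractions give
\begin{align}
\frac I3={}&\frac dD+\frac{2dM}{D^2}\ln\frac{d}{\sqrt{A^2+\Gamma^2}}\notag\\
&+\frac{M^2-d^2\Gamma^2}{D^2\,\Gamma}\left(\frac\pi2+\arctan\frac A\Gamma\right).
\label{I}
\end{align}

Suppose that the right side of (\ref{encl}) exceeds the required $N$ at some $\delta_-$, and that the right side of (\ref{encu}) is below it at some $\delta_+$. By monotonicity the solution lies between them, and (\ref{alpha}) brackets the running.

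Table~\ref{tab} lists such pairs, which can be checked by substitution in (\ref{cubic}) and (\ref{I}). Every entry has $\lambda_0>b/16$, so the potential is monotonic. The running is positive at large $r$, in agreement with \cite{BS14}. It changes sign between $r=10^{-2}$ and $r=10^{-3}$.

\begin{table*}[t]
\centering
\begin{tabular}{cccccc}
\hline
$r$ & $\delta_-$ & $\delta_+$ & $10^3\alpha_s$ & $\xi$ & $\kappa$\\
\hline
$3\times10^{-2}$ & $0.115$ & $0.122$ & $(5.4,\ 5.7)$ & $19.0,\ 19.5$ & $1.04,\ 1.05$\\
$10^{-2}$ & $0.082$ & $0.097$ & $(0.8,\ 1.0)$ & $35,\ 37$ & $1.08,\ 1.10$\\
$10^{-3}$ & $0.08$ & $0.15$ & $(-0.7,\ -0.4)$ & $174,\ 142$ & $1.36,\ 1.23$\\
$10^{-5}$ & $0.50$ & $0.57$ & $(-1.9,\ -1.2)$ & $1020,\ 980$ & $1.05,\ 1.03$\\
$10^{-6}$ & $0.83$ & $0.89$ & $(-2.2,\ -1.7)$ & $2640,\ 2550$ & $0.951,\ 0.935$\\
$10^{-8}$ & $1.92$ & $2.00$ & $(-2.5,\ -2.1)$ & $16500,\ 16000$ & $0.75,\ 0.74$\\
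\hline
\end{tabular}
\caption{The unique model for $n_s=0.974$, $N=55$, $A_s=2.1\times10^{-9}$ and $b=2.3\times10^{-5}$. The solution has $\delta_-<\delta<\delta_+$, and its leading-order running lies in the interval shown. The last two columns give the rounded values of (\ref{inv3}) at $\delta_-$ and $\delta_+$.}
\label{tab}
\end{table*}

\section{Small tensor-to-scalar ratio}

The last three rows of Table~\ref{tab} lie below the range (\ref{oldrange}), and Statement 2 shows that the family continues to $r=0$. Let us find its limit at fixed $0<\nu\le0.04$ and $N\le68$.

First fix any $\Gamma>0$ and let $q\to0$. Then $E\to-\frac34\nu$, and (\ref{cubic}) has a solution on the main branch with $16q\delta^3\to\Gamma^2+\frac9{16}\nu^2$. Thus $\delta\to\infty$ and $\vartheta\to0$. Both (\ref{encl}) and (\ref{encu}) tend to
\be
\frac3\Gamma\arctan\frac{4\Gamma}{3\nu},
\ee
which decreases strictly from $4/\nu$ to zero as $\Gamma$ grows. Now $N<4/\nu$, and both $N$ and $\Gamma^2$ are monotonic in $\delta$. The model with $N$ e-folds therefore has $\Gamma\to3\theta/N$, where
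\be
\theta\cot\theta=\frac{N\nu}{4},\qquad 0<\theta<\frac\pi2 .
\ee
From (\ref{inv1})--(\ref{alpha}) we obtain, as $r\to0$,
\begin{align}
\alpha_s&\to-\frac{\nu^2}{4}-\frac{4\theta^2}{N^2},&
\delta^3&\simeq\frac{9|\alpha_s|}{16\sqrt{3r}},\label{lim1}\\
\xi^2&\simeq\frac{b}{48\pi^2A_s\,r\,\delta^2},&
\kappa^2&\simeq\frac{\sqrt\e}{\delta},\label{lim2}
\end{align}
and $16\lambda_0/b-1\simeq9\theta^2/(16N^2\delta^4)$. For the parameters of Table~\ref{tab}, the limiting running is $-2.4\times10^{-3}$.

In these models the pivot lies just below the flattest part of the potential. The limit of $\alpha_s$ is the familiar one for a cubic inflection point \cite{BDL,BDKM}. Similar regimes are known for a minimally coupled field with a running quartic coupling \cite{OR} and for Palatini Higgs inflation \cite{ENRT}. What we add is that the metric potential (\ref{U}) contains this regime, with the SM value of $b$ and the observed amplitude. It lies at large non-minimal coupling, $\xi\propto r^{-1/3}$, and close to criticality. For $r=10^{-6}$ one needs $16\lambda_0/b-1\simeq5\times10^{-4}$.

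A field rolling down from the plateau might overshoot such a flat region \cite{IK,DX}. Ultra-slow roll of this kind sets the lower limit on $r$ in \cite{ENRT}. We can exclude overshooting for $\lambda_0>b/16$ and $\kappa\ge0.93$ without the slow-roll approximation.

Let $\mathcal N$ be the number of elapsed e-folds, $p=-d\chi/d\mathcal N$ and $\sigma=U_{,\chi}/U=\sqrt{2/3}\,Q$. The exact homogeneous equation of motion is $dp/d\mathcal N=(3-p^2/2)(\sigma-p)$. The ratio $\rho=p/\sigma$ of the true speed to the slow-roll speed obeys
\be
\frac{d\rho}{d\mathcal N}=\left(3-\frac{p^2}{2}\right)(1-\rho)+\sigma_{,\chi}\,\rho^2 .
\label{rho}
\ee
The right side is positive at $\rho=0$. At $\rho=2$ it equals $-3+\frac83(Y-Q)$, where
\be
Y=\Delta^2\left(-G'+\tfrac12G^2-G\right).
\ee
So it is enough to show that $Y\le9/8$. Our assumptions give $\Delta\le1.157\,\e^z-1$.

For $z\le0$ we have $-G'<8$ and $G<4$, so $Y<12\times0.157^2<0.3$. For $z>0$ we have $G<2$, and (\ref{Gp}) gives
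\be
Y\le\Delta^2\min\left\{\frac{8}{1+12z^2},\ \frac{1}{4z^2}\right\}.
\ee
The first bound gives $Y<0.95$ for $z\le0.15$, and $Y<1.08$ for $0.15\le z\le0.2$. On $[0.2,0.9]$ we have $1.157\,\e^z-1\le2.1z$, by convexity and a check of the end points. The second bound then gives $Y<1.11$.

\medskip\noindent
\textbf{Statement 3.} \emph{Let $\lambda_0>b/16$ and $\kappa\ge0.93$. A solution that starts on the plateau with $0\le\rho\le2$ keeps this property at least until $z=0.9$.}
\medskip

Such a solution needs at least half the slow-roll number of e-folds to cross any interval in this range. By (\ref{rho}), $\rho-1$ is damped at the rate $3-p^2/2$, and its source is at most $4|\sigma_{,\chi}|=4|\eta-2\epsilon|$, where $\eta=U_{,\chi\chi}/U$. The solution therefore follows the slow-roll attractor in the flat region around $z=1/2$.

This applies to the models with $r=10^{-5}$ and $r=10^{-6}$ in Table~\ref{tab}. Both lie inside the Palatini range of \cite{ENRT}. For $\kappa<0.93$ we have not shown that the flat region is reached from the plateau in slow roll, and the field may have to start near it.

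\section{Connection with the low energy parameters}

The terms omitted in (\ref{U}) are small for the new solutions. The exact kinetic term differs from the one used here by the factor $1+1/(6\xi x)$. At the pivot the correction is $(1+\delta)/(6\xi)$. It is about $10^{-2}$ for $r=0.03$ and $10^{-4}$ for $r=10^{-6}$, and it vanishes as $r^{1/6}$.

The one-loop threshold correction to $\lambda$ has the form $\delta\lambda_a(F_{,\chi}^2+\frac13FF_{,\chi\chi})^2$, with $F^2=x/\xi$ \cite{BPR}. This equals
\be
\delta\lambda_a\left[\frac{(1-x)(1-2x)}{9\xi x}\right]^2 .
\ee
For $r=10^{-6}$ and $|\delta\lambda_a|\le10^{-2}$ it is below $2\times10^{-11}$ at the pivot, while $\lambda_0-b/16\simeq7\times10^{-10}$.

A small $r$ does require the minimum of $\lambda$ to lie at a lower scale. In the conventions of \cite{BS14} this scale is $\mu_0\simeq0.6\,y_t\kappa/\sqrt{2\xi}$, and (\ref{lim2}) gives $\mu_0\propto r^{1/4}$. With $y_t\simeq0.4$ we find $\mu_0\simeq0.04$ for $r=0.03$, and $\mu_0\simeq0.003$ for $r=10^{-6}$. The second value is below the range $0.03$--$0.3$ allowed by the SM running and scanned in \cite{GGKS}. It needs a threshold jump in the top Yukawa coupling, as do the Palatini solutions of \cite{ENRT}.

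The size of the jump can be estimated from the fit in \cite{BS14}. Along the critical line this fit reduces to
\be
\mu_0\simeq0.3\,\exp\left[0.97\,(m_t^*-171.5)\right],
\ee
where $m_t^*$ is the inflationary top mass in GeV. Going from $r=0.03$ to $r=10^{-6}$ then lowers $m_t^*$ by less than $3$\,GeV. This extrapolates the fit and is only indicative. Statements 1--3 do not depend on it.

\section{Conclusions}

For the tilt preferred by recent data, the observables $A_s$, $n_s$ and $r$, together with $N$, determine the parameters of critical Higgs inflation uniquely. Every $r$ below the experimental limit occurs. The running is then a prediction, given by (\ref{alpha}) and bracketed by (\ref{encl}) and (\ref{encu}). For $n_s=0.974$ and $N=55$ it is about $5.6\times10^{-3}$ at $r=0.03$, and it tends to $-2.4\times10^{-3}$ as $r\to0$. A null result for tensor modes would therefore neither exclude metric Higgs inflation nor select the Palatini formulation. For these parameters, a limit $r<10^{-3}$ would instead require a negative running, since $\alpha_0<0$ there and $\Gamma^2$ lowers it further in the examples above.

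These results have a limited scope. Statements 1 and 2 are exact for the potential (\ref{U}) at leading order in slow roll. The next order shifts $n_s$ by an amount comparable to $\alpha_s$, and the last stage of inflation shifts $N$ by a few units. The intervals in Table~\ref{tab} do not include these effects. We have also left out trajectories that cross a barrier. Finally, the solutions with small $r$ have $\xi\gtrsim10^3$, and so they lose the high cutoff that originally motivated the critical regime. Like tree-level Higgs inflation, they assume that the ultraviolet completion preserves the form of the potential \cite{BMSS,GGKS}.

\end{document}
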